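\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\De}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Gg}{\mathcal G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\hAut}{\operatorname{hAut}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Wh}{\operatorname{Wh}}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
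\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Mass linear functions and contractible toric loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McDuff and Tolman showed that a circle in the torus of a symplectic toric manifold can contract in the Hamiltonian group only if it is generated by a mass linear function with integer coefficients. They classified these functions up to real dimension $8$. We prove the converse in that range, and so compute the kernel of $\pi_1(T)\to\pi_1(\Ham(M,\om))$. The result holds for every toric symplectic form, except that on $\CP^2$ bundles over toric surfaces we need the base to be large. In particular, essential mass linear functions give loops that contract in the Hamiltonian group but have infinite order in the isometry group.

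In higher dimensions we prove the converse, up to torsion, for suitable forms on towers of projective bundles. We also show that on every symplectic toric manifold of dimension other than $10$, a toric loop has finite order in $\pi_1(\Diff M)$ exactly if it is mass linear.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of main results}

Let $(M,\om)$ be a closed symplectic toric manifold of dimension $2n$, with torus $T$, moment map $\Phi$ and moment polytope
$$
\De=\De(\ka)=\{x\in\ft^*\mid \langle\eta_i,x\rangle\le\ka_i,\ 1\le i\le N\}.
$$
Here $\eta_i\in\ft_\Z$ is the primitive outward conormal of the facet $F_i$. Each $H\in\ft_\Z$ generates a circle $\La_H$ in $T$. This paper is about the kernel of the homomorphism
\begin{equation}\label{eq:map}
\ft_\Z=\pi_1(T)\longrightarrow\pi_1\bigl(\Ham(M,\om)\bigr).
\end{equation}

The kernel was studied by McDuff and Tolman in \cite{I,II}. Let $c_\De(\ka)$ be the center of mass of $\De(\ka)$. They call $H$ {\bf mass linear} if
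$$
\langle H,c_\De(\ka')\rangle=\sum\ga_i\ka_i'
$$
for all $\ka'$ near $\ka$. The numbers $\ga_i$ are the {\bf coefficients} of $H$; they are rational when $H\in\ft_\Z$. By \cite[Proposition 1.22]{I}, if $\La_H$ contracts in $\Ham(M,\om)$ then $H$ is mass linear with integer coefficients.

Some mass linear functions come from symmetries of $\De$. These are called {\bf inessential}, and they are the ones whose loops have finite order in the fundamental group of the K\"ahler isometry group $\Isom_0(M)$. The others are {\bf essential}. The papers \cite{I,II} classify the essential functions for $n\le4$, but do not decide whether their loops contract. McDuff asks in \cite[\S1]{M} whether mass linearity implies that a multiple of $\La_H$ contracts in $\Ham(M,\om)$.

Our main theorem answers this question, in a sharp integral form, in the range of the classification.

\begin{thm}\label{thm:main}
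Let $(M,\om)$ be a symplectic toric manifold of dimension at most $8$, and let $H\in\ft_\Z$.
\begin{itemize}
\item[(i)] Suppose that $\De$ is not a $\De_2$ bundle over a polygon. Then $\La_H$ contracts in $\Ham(M,\om)$ exactly if $H$ is mass linear with integer coefficients.
\item[(ii)] Suppose that $\De$ is such a bundle. Let $\pi\colon M\to B$ be the corresponding $\CP^2$ bundle and let $\alpha$ be any K\"ahler class on $B$. Then the same conclusion holds for the toric form in the class $[\om]+\la\pi^*\alpha$, for all $\la$ above a bound that does not depend on $H$.
\end{itemize}
\end{thm}

For these forms, therefore, the order of $\La_H$ is the least common denominator of the coefficients if $H$ is mass linear, and is infinite otherwise. Together with \cite[Theorem 1.4 and \S1.2]{I}, the theorem gives the following.

\begin{cor}
For the forms in Theorem~\ref{thm:main}, the map $\pi_1(\Isom_0(M))\to\pi_1(\Ham(M,\om))$ is injective exactly if $\De$ has no essential mass linear function. In dimension $6$ it fails to be injective exactly if $M$ is the projectivization of $\mathcal O(a_1)\oplus\mathcal O(a_2)\oplus\mathcal O(a_3)\to\CP^1$ with distinct $a_i$. Its kernel is then infinite cyclic, for every toric form.
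\end{cor}

The next two theorems hold in arbitrary dimension.

\begin{thm}\label{thm:bundle}
Let $\pi\colon M\to B$ be the projectivization of a sum of line bundles over a symplectic toric manifold $(B,\om_B)$, and let $\om$ be a toric form on $M$.
\begin{itemize}
\item[(i)] If $B=\CP^1$, then the kernel of \eqref{eq:map} consists exactly of the mass linear functions with integer coefficients.
\item[(ii)] Suppose that every mass linear loop has finite order in $\pi_1(\Ham(B,\om_B))$. Then the same is true of the toric form on $M$ in the class $[\om]+\la\pi^*[\om_B]$, for all large $\la$.
\end{itemize}
In particular, every generalized Bott manifold has a toric form for which $\La_H$ has finite order exactly if $H$ is mass linear.
\end{thm}

Write $\hAut(M)$ for the space of homotopy equivalences of $M$. The {\bf trace} of a loop $(\phi_u)$ of diffeomorphisms is the diffeomorphism $(p,u)\mapsto(\phi_u(p),u)$ of $M\times[0,1]$.

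\begin{thm}\label{thm:smooth}
Let $M$ be any symplectic toric manifold and let $H\in\ft_\Z$. The following are equivalent.
\begin{itemize}
\item[(i)] $H$ is mass linear.
\item[(ii)] $\La_H$ has finite order in $\pi_1(\hAut(M))$.
\item[(iii)] For some $m\ge1$ the trace of $\La_{mH}$ is isotopic to the identity relative to the boundary.
\end{itemize}
If $\dim M\ne10$, they are also equivalent to:
\begin{itemize}
\item[(iv)] $\La_H$ has finite order in $\pi_1(\Diff M)$.
\end{itemize}
\end{thm}

Condition (iii) implies that the total space of the $M$ bundle over $S^2$ with clutching loop $\La_{mH}$ is diffeomorphic to $M\times S^2$.

\begin{example}
Let $M$ be the projectivization of $\mathcal O\oplus\mathcal O(1)\oplus\mathcal O(2)\to\CP^1$, and let $\La_H$ rotate the middle summand. Then $H$ is an essential mass linear function, with coefficients $\frac13(-1,2,-1)$ on the fiber facets. So $\La_H$ has infinite order in $\pi_1(\Isom_0(M))$. By Theorem~\ref{thm:main} it has order exactly $3$ in $\pi_1(\Ham(M,\om))$, however small the base is.
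\end{example}

\subsection{Proof of Theorem~\ref{thm:main}}

An essential loop does not contract in the isometry group. However, different open subsets of $M$ carry different actions of special unitary groups. Near a hypersurface that is invariant under such an action, we can cut a toric loop off, leaving it unchanged on one side and trivial on the other. Comparing the cuts along different hypersurfaces gives relations in $\pi_1(\Ham(M,\om))$. No parameter has to be small, which is why the resulting relations hold for every toric form.

We use the notation and the results collected in \S\ref{ss:review}. Let $\ga\in\Z^N$ be a mass linear vector. We must show that the class $[\ga]$ of its loop vanishes. Call $\ga$ {\bf reduced} if it is nonzero and no two of its asymmetric facets are equivalent.

\medskip
\noindent{\bf Step 1:} {\it We may assume that $\ga$ is reduced. It is then essential, and its asymmetric facets are pervasive.}

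\smallskip
By Proposition~\ref{prop:review}(i) we may subtract integer multiples of the vectors $e_i-e_j$ with $F_i\sim F_j$ until $\ga$ is zero or reduced. The second claim follows from parts (i) and (ii) of that proposition.

\medskip
\noindent{\bf Step 2:} {\it Part {\rm(ii)} of the theorem holds.}

\smallskip
If the polygon is a triangle, there are no essential functions \cite[Corollary 3.1.9]{II}. Otherwise only the fiber facets are pervasive, so Proposition~\ref{prop:gauge} applies with $r=3$. The integral mass linear vectors form a finitely generated group, so one bound on $\la$ serves for all of them.

\medskip
\noindent{\bf Step 3:} {\it The theorem holds if $n\le3$.}

\smallskip
By Proposition~\ref{prop:review}(iii), $\De$ is a $\De_2$ bundle over $\De_1$. Apply Corollary~\ref{cor:P1}.

\medskip
\noindent{\bf Step 4:} {\it Part {\rm(i)} holds if $n=4$.}

\smallskip
By Proposition~\ref{prop:review}(iii) there are three or four asymmetric facets. These cases are Propositions~\ref{prop:three} and~\ref{prop:four}. \qed

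\subsection{Questions and comments}

The earlier work on \eqref{eq:map} that we know of concerns obstructions. Besides \cite{I,II}, there are the characteristic numbers of Shelukhin \cite{Sh} and Vi\~na \cite{V}. There is also McDuff's theorem \cite[Theorem 1.14]{M} that $H$ is mass linear exactly if the associated bundle over $S^2$ has the rational cohomology algebra of a product. She mentions there that some cases of the converse were under investigation, but we know of no published example of an essential loop that contracts. The closest positive results concern symplectomorphisms between toric projective bundles; see Januszkiewicz--K\k{e}dra \cite{JK} and Fanoe \cite{F}.

Several of our tools are borrowed.
\begin{itemize}
\item For two facets, the local action of \S\ref{ss:local} is the one that Abreu, Borman and McDuff associate to a symmetric probe \cite[\S6.2]{ABM}; see also Brendel \cite{Br}. They cut off its Hamiltonians in order to move Lagrangian tori.
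\item The combinatorial data in \S\ref{ss:cut} resemble those that describe deformations of toric varieties \cite{IV}.
\item The large base argument of \S\ref{ss:bundles} is the usual combination of Thurston's and Moser's methods.
\item The proof of Theorem~\ref{thm:smooth} follows the standard scheme of rational homotopy theory, surgery and concordance theory \cite{Su,WW}.
\end{itemize}

We do not settle McDuff's question in full.

\begin{quest}
Does every mass linear loop have finite order in $\pi_1(\Ham(M,\om))$, for all $M$ and all toric forms $\om$?
\end{quest}

The first case left open is that of a $\CP^2$ bundle over a small toric surface, when the bundle is not pulled back from $\CP^1$; see Remark~\ref{rmk:pull}. By Theorem~\ref{thm:smooth}, a counterexample of dimension other than $10$ could not be detected in the diffeomorphism group. Dimension $10$ is excluded from (iv) only because it lies above the classification in \cite{II} and below the range in which we can apply Igusa's stability theorem.

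\medskip
\noindent{\bf Organization of the paper.}
Section~\ref{sec:con} constructs the cut loops. Section~\ref{sec:ex} gives three families of contractible loops and proves Theorem~\ref{thm:bundle}. Section~\ref{sec:4} shows that these families account for all essential functions on $4$-dimensional polytopes. Section~\ref{sec:further} proves Theorem~\ref{thm:smooth}.

\section{Constructions}\label{sec:con}

\subsection{Review of basic results}\label{ss:review}

Put $s_i(x)=\ka_i-\langle\eta_i,x\rangle$. We identify functions on $\De$ with their pullbacks to $M$. For $m\in\ft^*$ let $\p_m$ be the derivative in the direction $m$. The facet $F_i$ is {\bf parallel} to $m$ if $\p_ms_i=0$.

For $\ga\in\Z^N$, let $[\ga]\in\pi_1(\Ham(M,\om))$ be the class of the circle generated by $\sum\ga_is_i$. Up to sign this is the class of $\La_H$, where $H=\sum\ga_i\eta_i$. Since $M$ is simply connected, every based loop of symplectomorphisms lies in $\Ham(M,\om)$.

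We call $\ga\in\R^N$ a {\bf mass linear vector} if it is the list of coefficients of a mass linear function. That function is then $\sum\ga_i\eta_i$ \cite[Lemma 2.6]{I}. The facet $F_i$ is {\bf symmetric} if $\ga_i=0$, and {\bf asymmetric} otherwise. A facet is {\bf pervasive} if it meets every facet. Two facets are {\bf equivalent}, written $F_i\sim F_j$, if some nonzero vector is parallel to all the remaining facets.

The following facts are taken from \cite[\S1.2]{I} and from \cite[\S2.1, Proposition 2.2.5, \S2.4, Proposition 3.1.1, Corollary 4.3.2]{II}.

\begin{prop}\label{prop:review}
Let $\ga$ be a mass linear vector.
\begin{itemize}
\item[(i)] It is inessential exactly if it sums to zero on each equivalence class. If $F_i\sim F_j$, then $e_i-e_j$ is mass linear and $[e_i-e_j]=0$.
\item[(ii)] Its restriction to the nonpervasive facets sums to zero on each equivalence class.
\item[(iii)] Suppose that $\ga$ is essential. Then $n\ge3$ and there are at least three asymmetric facets. If $n=3$, then $\De$ is a $\De_2$ bundle over $\De_1$. If $n=4$ and the asymmetric facets are pervasive, there are at most four of them.
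\item[(iv)] Its restriction to any intersection of symmetric facets is mass linear.
\item[(v)] Suppose that $\De$ is the blowup of $\overline\De$ along a face $f$. The new conormal is the sum of the conormals of the facets containing $f$, and the new facet meets only facets that meet $f$. The new facet is symmetric, and the other coefficients form a mass linear vector on $\overline\De$.
\item[(vi)] Suppose that $\De$ is a $\De_{k-1}$ bundle over $\De_1$, with fiber facets $F_1,\dots,F_k$ and base facets $F_\pm$, and write $\eta_-+\eta_+=\sum a_i\eta_i$ with $a\in\Z^k$. Then $F_-\sim F_+$ and
$$
\ga_-+\ga_+=\sum_{i\le k}\ga_i=\sum_{i\le k}a_i\ga_i=0.
$$
\end{itemize}
\end{prop}

Let $x_i\in H^2(M)$ be dual to $\Phi^{-1}(F_i)$. Put $x_I=\prod_{i\in I}x_i$ and $F_I=\bigcap_{i\in I}F_i$. Recall that $H^*(M)$ is generated by the $x_i$, subject to the relations $\sum\langle\eta_i,\xi\rangle x_i=0$ for $\xi\in\ft^*$ and $x_I=0$ for $F_I=\emptyset$. The next lemma is a form of \cite[Theorem 1.14]{M}.

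\begin{lemma}\label{le:crit}
A vector $\ga\in\R^N$ is mass linear exactly if
\begin{equation}\label{eq:crit}
\sum_{i\in I}\ga_i\,x_{I\smallsetminus i}=0\quad\text{in }H^*(M;\R)\qquad\text{whenever }F_I=\emptyset.
\end{equation}
It suffices to check this for the minimal such sets $I$.
\end{lemma}

\begin{proof}
Let $H=\sum\ga_i\eta_i$. The volume $v(\ka)=\frac1{n!}\int_M(\sum\ka_ix_i)^n$ and the moment $\mu(\ka)=\int_{\De(\ka)}H$ are homogeneous polynomials of degrees $n$ and $n+1$. The operator $\p_I=\prod_{i\in I}\p/\p\ka_i$ takes them to the volume and the moment of $F_I$ \cite[\S2]{I}, and so kills both if $F_I=\emptyset$.

The vector $\ga$ is mass linear exactly if $R=\mu-(\sum\ga_i\ka_i)v$ vanishes. If $F_I=\emptyset$, then $\p_IR=-\sum_{i\in I}\ga_i\p_{I\smallsetminus i}v$. By Poincar\'e duality this is zero exactly if \eqref{eq:crit} holds for $I$. So $R=0$ implies \eqref{eq:crit}.

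Conversely, $R$ is unchanged when $\De$ is translated, so it is killed by the operators $\sum\langle\eta_i,\xi\rangle\p/\p\ka_i$. If \eqref{eq:crit} holds, then the functional $Q\mapsto Q(\p)R$ on forms of degree $n+1$ factors through $H^{2n+2}(M)=0$. Hence $R=0$. The last claim follows from the Leibniz rule.
\end{proof}

\subsection{Local symmetries}\label{ss:local}

\begin{defn}
A {\bf block} $\fm$ consists of a set $A\subset\{1,\dots,N\}$ and lattice vectors $m_{ij}\in\ft^*_\Z$, for $i,j\in A$, such that
$$
m_{ij}+m_{jl}=m_{il}\quad\text{and}\quad \p_{m_{ij}}s_l=\delta_{il}-\delta_{jl}\qquad\text{for all }i,j,l\in A.
$$
We write $V$ for the span of the $m_{ij}$. A facet $F_l$ with $l\notin A$ is {\bf parallel} to $\fm$ if it is parallel to all the $m_{ij}$, and is {\bf transverse} otherwise. Each subset of $A$ defines a {\bf subblock}.
\end{defn}

\begin{lemma}\label{le:local}
Let $\fm$ be a block and let $\rho\colon\ft^*\to\R$ be a smooth function that is invariant under translation by $V$. Let $J$ be an open interval such that $\rho^{-1}(J)$ meets no transverse facet. Then $G=\SU(\C^A)$ has a Hamiltonian action on $O=\{\rho\in J\}\subset M$ that preserves $\rho$. Its diagonal torus is generated by the functions $s_i-s_j$. The actions obtained from different choices of $\rho$ and $J$ agree on overlaps, and a subblock gives the action of the corresponding subgroup.
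\end{lemma}

\begin{proof}
Write $M=Z/K$ as in Delzant's construction, where $Z\subset\C^N$ and $s_l=\pi|z_l|^2$. Let $W$ index the transverse facets. Where $z_l\ne0$ for all $l\in W$, let $\theta_l\in\R/\Z$ be the angular coordinates. Fix $i_0\in A$, set $n_{il}=\p_{m_{ii_0}}s_l$, and put
$$
w_i=z_i\exp\Bigl(2\pi\sqrt{-1}\sum_{l\in W}n_{il}\theta_l\Bigr)\quad(i\in A),\qquad
s_l'=s_l-\sum_{i\in A}n_{il}s_i\quad(l\in W).
$$
Together with the $\theta_l$ and the remaining $z_l$, these are Darboux coordinates. They embed this open set in $\C^A\times(\R\times S^1)^W\times\C^{N-|A|-|W|}$, on which we let $G$ act linearly in $w$.

This action changes the vector $(s_1,\dots,s_N)$ only by linear combinations of the vectors $(\p_{m_{ij}}s_1,\dots,\p_{m_{ij}}s_N)$. It therefore preserves the moment map of $K$, commutes with $K$, and moves the corresponding point of $\ft^*$ parallel to $V$. In particular it preserves $\rho$.

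Consider the orbit of a point of $Z$ lying over $O$. The subset of the orbit on which $s_l>0$ for all $l\in W$ is open. It is also closed, because a limit point lies over $\De\cap\rho^{-1}(J)$, which meets no transverse facet. So it is the whole orbit, and the action descends to $O$.

The action is generated by the functions $s_i-s_j$ and by the real and imaginary parts of
$$
w_i\overline w_j=z_i\overline z_j\exp\Bigl(2\pi\sqrt{-1}\sum_{l\in W}(\p_{m_{ij}}s_l)\,\theta_l\Bigr).
$$
This function depends only on $i$, $j$ and $m_{ij}$, which proves the last sentence.
\end{proof}

We now let the element of $G$ depend on $\rho$. Let $\nu$ be the moment map of $G$, and let $\psi_r$ be the Hamiltonian flow of $\rho$.

\begin{lemma}\label{le:current}
For a smooth map $g\colon J\to G$, define
$$
\phi_g(p)=g(\rho(p))\cdot\psi_{\vartheta(p)}(p),\qquad\text{where }\ \vartheta=\bigl\langle\nu,(g^{-1}g')(\rho)\bigr\rangle.
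$$
Then $g\mapsto\phi_g$ is a homomorphism to the group of symplectomorphisms of $O$ that preserve $\rho$. Wherever $g$ is locally constant, $\phi_g$ is the action of $g$.
\end{lemma}

\begin{proof}
The group $G\times\R$ acts on $O$ with moment map $(\nu,\rho)$. Use the convention $\iota_{X_f}\om=df$. For any smooth $a\colon O\to G\times\R$, the map $p\mapsto a(p)\cdot p$ pulls $\om$ back to $\om-d\langle(\nu,\rho),a^{-1}da\rangle$. For $\phi_g$ the correction term is
$$
d(\vartheta\,d\rho+\rho\,d\vartheta)=0.
$$
The identity $\phi_g\phi_h=\phi_{gh}$ follows from the equivariance of $\nu$ and the formula $(gh)^{-1}(gh)'=\operatorname{Ad}_{h^{-1}}(g^{-1}g')+h^{-1}h'$. The last claim is clear.
\end{proof}

\subsection{Cutting a loop along a wall}\label{ss:cut}

Throughout this subsection we fix two families of facets, called the {\bf bottom} and {\bf top} facets.

\begin{defn}
Let $\fm$ be a block such that every transverse facet is a bottom or top facet. A {\bf wall} for $\fm$ is a smooth $V$-invariant function $\rho\colon\ft^*\to\R$ that is negative on the bottom facets and positive on the top facets.
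\end{defn}

Let $\rho$ be a wall. Choose $\delta>0$ so that $|\rho|\ge2\delta$ on the bottom and top facets. Then $G$ acts on $\{|\rho|<2\delta\}$. Given $\ga\in\Z^A$ with $\sum\ga_i=0$, let $\ell_\ga\colon S^1\to G$ be the diagonal loop generated by $\sum\ga_is_i$.

Since $G$ is simply connected, there is a smooth family of maps $g_u\colon\R\to G$, for $u\in S^1=\R/\Z$, with
$$
g_0\equiv1,\qquad g_u(r)=\ell_\ga(u)\ \text{ for }r\le-\delta,\qquad g_u(r)=1\ \text{ for }r\ge\delta.
$$
The {\bf cut loop} is the loop of symplectomorphisms of $M$ that equals
\begin{itemize}
\item the flow of $\sum\ga_is_i$ on $\{\rho<-\delta\}$,
\item $\phi_{g_u}$ on $\{|\rho|<2\delta\}$, and
\item the identity on $\{\rho>\delta\}$.
\end{itemize}

\begin{prop}\label{prop:cut}
The class $[\ga]_\fm\in\pi_1(\Ham(M,\om))$ of the cut loop does not depend on $\rho$, $\delta$ or $g$. It has the following properties.
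\begin{itemize}
\item[(i)] It is additive in $\ga$.
\item[(ii)] If $\ga$ is supported in a subblock $\fm'$, then $[\ga]_\fm=[\ga]_{\fm'}$.
\item[(iii)] If every bottom facet is parallel to $\fm$, then $[\ga]_\fm=0$.
\item[(iv)] If every top facet is parallel to $\fm$, then $[\ga]_\fm=[\ga]$.
\end{itemize}
\end{prop}

\begin{proof}
Any two choices of $g$ are homotopic because $\pi_2(G)=0$. We may shrink $\delta$ by rescaling $r$. The walls for $\fm$ form a convex set, and along a segment of walls we may use a single $\delta$ and a single $g$. The cut loop then varies continuously, by Lemma~\ref{le:local}. This proves independence of the choices.

For (i), multiply the families $g_u$ pointwise and use Lemma~\ref{le:current}. For (ii), note that a wall for $\fm$ is a wall for $\fm'$, and choose $g$ with values in the subgroup.

In case (iii), $G$ acts on all of $\{\rho<2\delta\}$. Replace $g_u(r)$ by $g_u(r+c)$ and let $c$ increase from $0$. Since $\rho$ is bounded on $M$, this deforms the cut loop to the constant loop. In case (iv), $G$ acts on $\{\rho>-2\delta\}$, and $g_u(r-c)$ deforms the cut loop to the flow of $\sum\ga_is_i$.
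\end{proof}

\section{Examples of contractible loops}\label{sec:ex}

\subsection{Sheared blocks}\label{ss:shear}

Given $0\ne\tau\in\ft^*_\Z$, call $F_l$ a bottom facet if $\p_\tau s_l>0$, and a top facet if $\p_\tau s_l<0$.

\begin{defn}\label{def:shear}
A {\bf sheared block} consists of such a vector $\tau$, a block $(m_{ij})$ on $\{1,\dots,k\}$, a vector $a\in\Z^k$ and a partition $\Pp$ of $\{1,\dots,k\}$, subject to the following conditions.
\begin{itemize}
\item[(S1)] The facets $F_1,\dots,F_k$ are parallel to $\tau$. Every other facet that is parallel to $\tau$ is parallel to the block.
\item[(S2)] No bottom facet meets a top facet.
\item[(S3)] If $i$ and $j$ lie in the same part of $\Pp$, then the bottom facets are parallel to $m_{ij}$ and the top facets are parallel to $m_{ij}+(a_i-a_j)\tau$.
\item[(S4)] Either $\Pp$ has just one part, or $k=n$ and $F_1,\dots,F_k$ are the only facets parallel to $\tau$.
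\end{itemize}
\end{defn}

\begin{prop}\label{prop:shear}
Given a sheared block, suppose that $\ga\in\Z^k$ sums to zero on each part of $\Pp$ and that $\sum a_i\ga_i=0$. Then $[\ga]=0$.
\end{prop}

We first find a family of walls.

\begin{lemma}\label{le:intervals}
There are a smooth function $t$ on $\ft^*$, with $\p_\tau t=1$ and $\p_{m_{ij}}t=0$, and nonempty open intervals $I_i=(\alpha_i,\beta_i)$, for $1\le i\le k$, with the following properties.
\begin{itemize}
\item[(i)] For every $b\in\prod I_i$, the function $\rho_b=t-\sum b_is_i$ is negative on the bottom facets and positive on the top facets.
\item[(ii)] If $i$ and $j$ lie in the same part, then $\alpha_i=\alpha_j$ and $\beta_i-\beta_j=a_i-a_j$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\tau\notin V$, there is an affine function $t_0$ with $\p_\tau t_0=1$ and $\p_{m_{ij}}t_0=0$. Let $D$ be the image of $\De$ in $\ft^*/\R\tau$. Then
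$$
\De=\{\varphi_-\le t_0\le\varphi_+\}\quad\text{over }D,
$$
where $\varphi_-$ is convex and $\varphi_+$ is concave. Their graphs are the unions of the bottom facets and of the top facets, respectively. By (S2), $\varphi_-<\varphi_+$ on $D$. Hence $D$ is open and closed in the convex set cut out by the facets parallel to $\tau$, and so equals that set. By (S3), both $\varphi_-$ and $\varphi_+-\sum a_ls_l$ are constant in the direction $m_{ij}$ whenever $i$ and $j$ lie in the same part.

Suppose first that $\Pp$ has one part. Subtracting a constant from $a$, we may assume that $a_j=0$ for some $j$ and that all $a_i\ge0$. By (S1), any point of $D$ can be moved within $D$, parallel to $V$, to a point where $s_i=0$ for all $i\ne j$ in $\{1,\dots,k\}$. At that point $\sum a_ls_l=0$. It follows that $\varphi_-<\varphi_+-\sum a_ls_l$ on all of $D$. Choose a smooth $V$-invariant function $\chi$ on $\ft^*/\R\tau$ that lies strictly between these two functions on $D$. Then $t=t_0-\chi$ and $I_i=(-\epsilon,a_i+\epsilon)$ have the required properties for small $\epsilon>0$.

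In the other case of (S4), $D$ is a simplex and $\sigma=\sum_{i\le k} s_i$ is a positive constant. Let $v_i$ be the vertex of $D$ at which $s_i=\sigma$. Put $t=t_0$, $\alpha_i=\varphi_-(v_i)/\sigma$ and $\beta_i=\varphi_+(v_i)/\sigma$. Convexity gives $\varphi_-\le\sum\alpha_is_i$, and concavity gives $\varphi_+\ge\sum\beta_is_i$. This proves (i). Part (ii) holds because $v_i-v_j$ is the image of $\sigma m_{ij}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:shear}]
Let $i\ne j$ and let $q$ be an integer in $I_i-I_j$. The vector $m_{ij}+q\tau$ defines a block on $\{i,j\}$. By (S1), its transverse facets are bottom or top facets, and any $\rho_b$ with $b_i-b_j=q$ is a wall for it. Let $L_{ij}(q)$ be the class of the cut loop of $e_i-e_j$ for this block. Then $L_{ji}(-q)=-L_{ij}(q)$.

Now let $i,j,l$ be distinct. Suppose that for some $y\in\R$ and some integers $q_i,q_j,q_l$ we have
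$$
y+q_i\in I_i,\qquad y+q_j\in I_j,\qquad y+q_l\in I_l.
$$
Choose $b$ with these three coordinates. Then $\rho_b$ is a wall for the block on $\{i,j,l\}$ with vectors $m_{ij}+(q_i-q_j)\tau$, and so on. By Proposition~\ref{prop:cut}(i) and (ii),
\begin{equation}\label{eq:triangle}
L_{ij}(q_i-q_j)+L_{jl}(q_j-q_l)=L_{il}(q_i-q_l).
\end{equation}

In each part of $\Pp$ choose an index at which $a$ is smallest. Write $j(i)$ for the chosen index in the part containing $i$, and put $p_i=a_i-a_{j(i)}\ge0$. Then
\begin{equation}\label{eq:gam}
\ga=\sum_i\ga_i(e_i-e_{j(i)})\qquad\text{and}\qquad\sum_i p_i\ga_i=0.
\end{equation}
Let $j=j(i)\ne i$. By Lemma~\ref{le:intervals}(ii), $y\in I_j$ implies $[y,y+p_i]\subset I_i$. So $L_{ij}(q)$ is defined for $0\le q\le p_i$. By (S3) and Proposition~\ref{prop:cut}(iii) and (iv), $L_{ij}(0)=0$ and $L_{ij}(p_i)=[e_i-e_j]$. Therefore
\begin{equation}\label{eq:steps}
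[e_i-e_{j(i)}]=\sum_{q=0}^{p_i-1}h_i(q),\qquad\text{where }\ h_i(q)=L_{ij}(q+1)-L_{ij}(q).
\end{equation}

\smallskip
\noindent{\bf Claim.} {\it If $i\ne i'$, $0\le q<p_i$ and $0\le q'<p_{i'}$, then $h_i(q)=h_{i'}(q')$.}

\smallskip
Let $j=j(i)$ and $j'=j(i')$. Since $p_i$ and $p_{i'}$ are positive, neither $i$ nor $i'$ is a chosen index. So $(i,j,i')$ and $(i',j',i)$ are triples of distinct indices. Pick $y\in I_j$ and $y'\in I_{j'}$ with $y-y'\notin\Z$. Let $c=\lceil y'-y\rceil$, so that $\lceil y-y'\rceil=1-c$. Then
$$
y+c+q'\in(y',y'+p_{i'})\subset I_{i'},\qquad y'+1-c+q\in(y,y+p_i)\subset I_i.
$$
Apply \eqref{eq:triangle} at $y$ and at $y'$. For $r\in\{q,q+1\}$ and $r'\in\{q',q'+1\}$ it gives
\begin{align*}
L_{ij}(r)&=L_{ii'}(r-c-q')+L_{i'j}(c+q'),\\
L_{i'j'}(r')&=-L_{ii'}(1-c+q-r')+L_{ij'}(1-c+q).
\end{align*}
Taking differences, we find that $h_i(q)$ and $h_{i'}(q')$ both equal $L_{ii'}(d+1)-L_{ii'}(d)$, where $d=q-q'-c$. This proves the claim.

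\smallskip
If at least two of the $p_i$ are positive, then all the classes $h_i(q)$ equal a single class $h$. By \eqref{eq:gam} and \eqref{eq:steps}, $[\ga]=(\sum p_i\ga_i)h=0$. If at most one $p_i$ is positive, then $\ga_i=0$ for that index by \eqref{eq:gam}, and \eqref{eq:steps} again gives $[\ga]=0$.
\end{proof}

\begin{example}\label{ex:P1}
Let $\De$ be a $\De_{k-1}$ bundle over $\De_1$, in the notation of Proposition~\ref{prop:review}(vi). Let $\tau$ be the lattice vector parallel to the fiber facets with $\p_\tau s_-=1$ and $\p_\tau s_+=-1$. Let the $m_{ij}$ be the primitive edge vectors of the simplex $F_-$. Then $\p_{m_{ij}}s_+=a_i-a_j$. So these data form a sheared block with one part.
\end{example}

\begin{cor}\label{cor:P1}
If $\De$ is a $\De_{k-1}$ bundle over $\De_1$, then $[\ga]=0$ for every mass linear vector $\ga\in\Z^N$. That is, Theorem~\ref{thm:bundle}{\rm(i)} holds.
\end{cor}

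\begin{proof}
Combine Proposition~\ref{prop:review}(i) and (vi) with Proposition~\ref{prop:shear}.
\end{proof}

\begin{rmk}\label{rmk:pull}
The same argument applies to the pullback of this bundle under a toric morphism $B\to\CP^1$. Let $\tau$ be the character that defines the morphism. A base facet with conormal $\widehat\eta$ in $B$ has conormal $\widehat\eta+\max(0,\langle\widehat\eta,\tau\rangle)\sum a_i\eta_i$ in the total space, so (S1)--(S4) hold. Thus Theorem~\ref{thm:main}(ii) holds for every toric form if the bundle is pulled back from $\CP^1$ in this way.
\end{rmk}

\subsection{Crossed pairs}

In the next family, the facets are paired in one way near one end of the polytope and in another way near the other end.

\begin{prop}\label{prop:cross}
Let $\De$ be $4$-dimensional and let $\fm$ be a block on $\{1,2,3,4\}$. Suppose that the remaining facets are divided into bottom and top facets, whose unions $C^-$ and $C^+$ are connected and disjoint. Suppose further that the bottom facets are parallel to $m_{12}$ and $m_{34}$, and that the top facets are parallel to $m_{13}$ and $m_{24}$. Then $[e_1-e_2-e_3+e_4]=0$.
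\end{prop}

\begin{proof}
The space $V$ is a hyperplane. Let $\rho$ be a nonconstant affine function that is invariant under $V$. We claim that the intervals $\rho(C^-)$ and $\rho(C^+)$ are disjoint.

If not, there are points $x^\pm\in C^\pm$ with $x^+-x^-\in V$. The function $s_1+\dots+s_4$ takes the same value $\sigma\ge0$ at both points. Put
$$
p=(s_1+s_2)(x^-),\quad q=\sigma-p,\quad p'=(s_1+s_3)(x^+),\quad q'=\sigma-p'.
$$
Let $y$ be the point of $x^-+V$ at which $(s_1,\dots,s_4)=(pp',pq',qp',qq')/\sigma$; if $\sigma=0$ take $y=x^-$. Then $y-x^-$ lies in the span of $m_{12}$ and $m_{34}$, and $y-x^+$ lies in the span of $m_{13}$ and $m_{24}$.

On the segment from $x^-$ to $y$, the functions $s_1,\dots,s_4$ are nonnegative, and $s_l$ is constant for every bottom facet $F_l$. So the segment lies in $C^-$ for as long as it stays in $\De$, and it can leave $\De$ only through a top facet. Since $C^-\cap C^+=\emptyset$, it does not leave, and $y\in C^-$. In the same way $y\in C^+$. This contradiction proves the claim.

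After changing its sign and adding a constant, $\rho$ is therefore a wall for $\fm$. Let $\ga=e_1-e_2-e_3+e_4$. By Proposition~\ref{prop:cut},
$$
[\ga]_\fm=[e_1-e_2]_\fm-[e_3-e_4]_\fm=0,\qquad
[\ga]_\fm=[e_1-e_3]_\fm-[e_2-e_4]_\fm=[\ga].\qedhere
$$
\end{proof}

\subsection{Bundles with large base}\label{ss:bundles}

Let $\pi\colon M=\mathbb P(E)\to B$, where $E=L_1\oplus\dots\oplus L_r$ and $B$ is toric. Put $l_i=c_1(L_i)$. The classes of the fiber facets are $x_i=h+l_i$, where $h$ is the hyperplane class, and the classes of the base facets are pulled back from $B$. Split each $\ga\in\R^N$ as $\ga'+\ga''$, where $\ga'$ is supported on the fiber facets and $\ga''$ on the base facets.

\begin{lemma}\label{le:bundle}
The vector $\ga$ is mass linear exactly if $\ga''$ is mass linear on $B$ and $\sum_{i\le r}\ga_ie^{l_i}=0$ in $H^*(B;\R)$.
\end{lemma}

\begin{proof}
The minimal sets $I$ with $F_I=\emptyset$ are those of $B$, together with $\{1,\dots,r\}$. Since $\pi^*$ is injective, the former give the condition on $\ga''$ in Lemma~\ref{le:crit}. The latter gives $\sum_i\ga_i\prod_{j\ne i}(h+l_j)=0$. The classes $1,h,\dots,h^{r-1}$ are a basis over $H^*(B)$, so this is an identity of polynomials in $h$. Divide by $\prod_j(h+l_j)$ and expand in powers of $1/h$. The identity becomes $\sum_i\ga_il_i^k=0$ for all $k\ge0$.
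\end{proof}

Fix an invariant K\"ahler form $\om_B$ on $B$ and an invariant Hermitian metric on $E$ for which the $L_i$ are orthogonal. Represent $[\om]$ by an invariant closed $(1,1)$-form $\Omega$ that restricts on each fiber to a multiple of the Fubini--Study form. For large $\la$, the form $\om_\la=\Omega+\la\pi^*\om_B$ is an invariant K\"ahler form. By Delzant's theorem it is the toric form in its class.

Let $\Gg$ be the group of unitary automorphisms of $E$ that cover elements of $\Ham(B,\om_B)$. Each $\ga\in\Z^N$ defines a loop in $\Gg$ that induces the toric loop on $M$.

\begin{lemma}\label{le:moser}
If the loop of $\ga$ contracts in $\Gg$, then $[\ga]=0$ in $\pi_1(\Ham(M,\om_\la))$ for all large $\la$.
\end{lemma}

\begin{proof}
Let $g_z$, for $z\in D^2$, be a smooth contraction. The forms
$$
(1-v)\om_\la+v\,g_z^*\om_\la=(1-v)\Omega+v\,g_z^*\Omega+\la\pi^*\om_B,\qquad v\in[0,1],
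$$
are closed and cohomologous, and they agree on the fibers. By compactness they are all symplectic for large $\la$. Moser's argument, with primitives chosen by Hodge theory, gives a continuous family of diffeomorphisms $f_z$ with $(g_zf_z)^*\om_\la=\om_\la$. For $z\in\p D^2$ the path of forms is constant, so $f_z$ is the identity. Thus $g_zf_z$ is the required contraction.
\end{proof}

\begin{prop}\label{prop:gauge}
Let $\ga\in\Z^N$ be a mass linear vector supported on the fiber facets. For all large $\la$, the class $[\ga]$ has finite order in $\pi_1(\Ham(M,\om_\la))$. It is zero if $r>\dim_\C B$.
\end{prop}

\begin{proof}
The loop lies in the gauge group of $E$. The fundamental group of the gauge group is the finitely generated group $\pi_2(\Map(B,BU(r)),E)$. The loop corresponds to the bundle $\bigoplus L_i\boxtimes\mathcal O(\ga_i)$ over $B\times S^2$. Its Chern character is $\operatorname{ch}E+u\sum\ga_ie^{l_i}$, where $u$ generates $H^2(S^2)$. By Lemma~\ref{le:bundle} this equals $\operatorname{ch}E$.

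The Chern classes identify $BU(r)$ rationally with a product of Eilenberg--MacLane spaces, so the loop has finite order. If $r>\dim_\C B$, we may replace $BU(r)$ by $BU$, because the map between them is $(2r+1)$-connected. The group is then $K^0(B)$, which is torsion free, so the loop contracts. Now apply Lemma~\ref{le:moser}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bundle}{\rm(ii)}]
It suffices to treat finitely many generators of the group of integral mass linear vectors. By Lemma~\ref{le:bundle}, the two parts $\ga'$ and $\ga''$ of such a vector are mass linear. Proposition~\ref{prop:gauge} deals with $\ga'$.

Replacing $\ga''$ by a multiple, we may assume that its loop contracts in $\Ham(B,\om_B)$. The subgroup of $\Gg$ that preserves each $L_i$ fibers over $\Ham(B,\om_B)$ with fiber $\Map(B,(S^1)^r)$. Since $B$ is simply connected, every loop in this fiber is homotopic to the loop of some $\delta\in\Z^r$. So $[\ga'']=[\delta]$ for some $\delta$ and all large $\la$, by Lemma~\ref{le:moser}.

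By \cite[Proposition 1.22]{I}, the function $H_\delta=\sum_{i\le r}\delta_i\eta_i$ differs from the function of $\ga''$ by a mass linear function. Hence it is mass linear. Its coefficients on the base facets form a mass linear vector on $B$. The function of that vector is the projection of $H_\delta$, which is zero, so these coefficients vanish. By Proposition~\ref{prop:gauge}, $[\delta]$ has finite order for large $\la$.
\end{proof}

\section{$4$-dimensional polytopes}\label{sec:4}

In this section $\De$ is $4$-dimensional and $\ga\in\Z^N$ is a reduced mass linear vector. Thus $\ga$ is essential and its asymmetric facets are pervasive.

\subsection{Three asymmetric facets}

\begin{prop}\label{prop:three}
If $\ga$ has three asymmetric facets and $\De$ is not a $\De_2$ bundle over a polygon, then $[\ga]=0$.
\end{prop}

\begin{proof}
Let $F_1,F_2,F_3$ be the asymmetric facets. By \cite[Propositions 4.1.2 and 4.1.4]{II}, $\De$ is obtained from a polytope $\overline\De$ by a series of blowups, each along the intersection of two symmetric facets. Moreover one of the following holds.
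\begin{itemize}
\item[(a)] $\overline\De$ is a $\De_3$ bundle over $\De_1$, and $F_1,F_2,F_3$ are fiber facets.
\item[(b)] $\overline\De$ is a $\De_1$ bundle over a $\De_2$ bundle over $\De_1$, and $F_1,F_2,F_3$ correspond to the facets of $\De_2$.
\end{itemize}
By Proposition~\ref{prop:review}(v), $\ga$ is mass linear on $\overline\De$.

In each case $\overline\De$ has a sheared block on $\{1,2,3\}$ with one part. In case (a), take the subblock of Example~\ref{ex:P1}; the fourth fiber facet is parallel to it and to $\tau$. In case (b), the two facets coming from the fiber $\De_1$ are parallel and symmetric, and each is a $\De_2$ bundle over $\De_1$. Take the vectors $\tau$ and $m_{ij}$ of Example~\ref{ex:P1} in their common tangent space. In both cases $\sum\ga_i=\sum a_i\ga_i=0$, by Proposition~\ref{prop:review}(iv) and (vi).

We check that (S1)--(S3) survive the blowup of $G\cap G'$, where $G$ and $G'$ are symmetric facets. The new conormal is the sum of their conormals. If both facets are parallel to $\tau$, then the new facet is parallel to $\tau$ and to the block. Otherwise suppose, for example, that $G$ is a bottom facet. By (S2), $G'$ is either a bottom facet or parallel to $\tau$. So the new facet is a bottom facet, and it is parallel to all the $m_{ij}$. It meets no top facet, because $G\cap G'$ meets none. The case of a top facet is the same, with $m_{ij}+(a_i-a_j)\tau$ in place of $m_{ij}$.

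Hence $\De$ has a sheared block with the same $a$, and Proposition~\ref{prop:shear} applies.
\end{proof}

\subsection{Four asymmetric facets}

Suppose now that the asymmetric facets are $F_1,\dots,F_4$. For distinct $i,j\le4$, an {\bf $\mathbf{(i,j)}$-root} is a lattice vector $m$ with $\p_ms_l=\delta_{il}-\delta_{jl}$ for all $l\le4$. Since $\ga$ is reduced, no root is parallel to all the symmetric facets.

\begin{lemma}\label{le:ends}
The union of the symmetric facets has exactly two components. For each component $C$ there is a partition $\Pp(C)$ of $\{1,2,3,4\}$, either into one part or into two pairs, with the following properties.
\begin{itemize}
\item[(i)] $\ga$ sums to zero on each part.
\item[(ii)] If $i\ne j$ lie in the same part, then some $(i,j)$-root is parallel to all the facets in $C$.
\end{itemize}
\end{lemma}

\begin{proof}
By \cite[Lemmas 4.2.1 and 4.2.2]{II} and the discussion preceding them, there are one or two components, and each has one of the following two forms.

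The first form is a single simplex $G$ with facets $G\cap F_1,\dots,G\cap F_4$. Its primitive edge vectors are roots, and $\sum\ga_i=0$ because $\ga$ is mass linear on $G$. We take the partition with one part.

The second form is a chain $G_1,\dots,G_q$, with $q\ge2$, in which consecutive facets meet in quadrilaterals with edges on $F_1,\dots,F_4$. The same pairs of facets are opposite in all these quadrilaterals; let $\Pp(C)$ consist of these pairs. By \cite[Proposition 2.1.14]{II}, each quadrilateral is a product $\De_1\times\De_1$, and opposite edges have opposite coefficients. This proves (i), and shows that the primitive edge vectors are roots. For $1<r<q$, the facet $G_r$ is a $\De_1$ bundle over $\De_1\times\De_1$ whose fiber facets are its two quadrilaterals, so these are parallel. Hence all the quadrilaterals have the same edge vectors. Every $G_r$ contains one of them, which proves (ii).

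If there were only one component, (ii) would give a root parallel to all the symmetric facets.
\end{proof}

\begin{prop}\label{prop:four}
If $\ga$ has four asymmetric facets, then $[\ga]=0$.
\end{prop}

\begin{proof}
Denote the two components by $C^\pm$ and their partitions by $\Pp^\pm$.

\medskip
\noindent{\bf Case (a):} {\it $\eta_1,\dots,\eta_4$ are linearly independent.}

\smallskip
There is at most one $(i,j)$-root for each pair. So no two indices can lie in a common part of both partitions. After renumbering, $\Pp^-=\{12\,|\,34\}$ and $\Pp^+=\{13\,|\,24\}$. By Lemma~\ref{le:ends}(i), $\ga$ is an integer multiple of $e_1-e_2-e_3+e_4$. By uniqueness, the four roots given by Lemma~\ref{le:ends}(ii) generate a block. Now apply Proposition~\ref{prop:cross}.

\medskip
\noindent{\bf Case (b):} {\it $\eta_1,\dots,\eta_4$ are linearly dependent.}

\smallskip
By \cite[Proposition 4.2.4]{II}, $\De$ is obtained from a $\De_3$ bundle over $\De_1$ with fiber facets $F_1,\dots,F_4$ by a series of blowups. Each blowup is along a face that lies in a symmetric facet. Let $\tau$, $m_{ij}$ and $a$ be as in Example~\ref{ex:P1}. By Proposition~\ref{prop:review}(v) and (vi), $\sum a_i\ga_i=0$.

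By induction on the blowups, as in the proof of Proposition~\ref{prop:three}, each symmetric facet is a bottom or top facet, and no bottom facet meets a top facet. So we may take $C^-$ to be the union of the bottom facets and $C^+$ to be the union of the top facets.

Any $(i,j)$-root differs from $m_{ij}$ by a multiple of $\tau$. The component $C^-$ contains the facet $F_-$, and $C^+$ contains $F_+$. Hence the roots in Lemma~\ref{le:ends}(ii) are $m_{ij}$ for $C^-$, and $m_{ij}+(a_i-a_j)\tau$ for $C^+$.

If one of the partitions $\Pp^\pm$ refines the other, then the finer one completes these data to a sheared block, and Proposition~\ref{prop:shear} applies.

Otherwise we may renumber so that $\Pp^-=\{12\,|\,34\}$ and $\Pp^+=\{13\,|\,24\}$. Then $\ga$ is a nonzero integer multiple of $e_1-e_2-e_3+e_4$, and so $a_1-a_3=a_2-a_4$. Put $q_1=q_2=a_1-a_3$ and $q_3=q_4=0$. The block with vectors $m_{ij}+(q_i-q_j)\tau$ satisfies the hypotheses of Proposition~\ref{prop:cross}.
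\end{proof}

\section{Further results}\label{sec:further}

In this section we prove Theorem~\ref{thm:smooth}.

\subsection{Pontryagin classes}

Let $\ga\in\Z^N$ be a mass linear vector, let $H=\sum\ga_i\eta_i$, and let $P\to S^2$ be the $M$ bundle with clutching loop $\La_H$. This is a holomorphic bundle of smooth projective toric varieties.

The algebra $H^*(P;\Q)$ is generated by classes $\tilde x_i$ that extend the $x_i$, together with a suitable generator $u$ of $H^2(S^2)$. The relations are
$$
u^2=0,\qquad\sum\langle\eta_i,\xi\rangle\tilde x_i=\langle H,\xi\rangle u,\qquad\tilde x_I=0\ \text{ if }F_I=\emptyset.
$$
The vertical tangent bundle is stably a sum of line bundles with Chern classes $\tilde x_i$.

By \eqref{eq:crit}, the classes $\tilde x_i-\ga_iu$ satisfy all the relations of $H^*(M)$. By the Leray--Hirsch theorem we obtain an isomorphism of $H^*(S^2)$-algebras
$$
\Psi\colon H^*(M;\Q)\otimes H^*(S^2;\Q)\to H^*(P;\Q),\qquad x_i\mapsto\tilde x_i-\ga_iu.
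$$
Put $\mathcal D=\sum\ga_i\,\p/\p x_i$. For any power series $Q$ in $N$ variables,
\begin{equation}\label{eq:taylor}
Q(\tilde x)=\Psi\bigl(Q(x)+u\,\mathcal DQ(x)\bigr).
\end{equation}

\begin{lemma}\label{le:pont}
For every odd $k$ we have $\sum\ga_ix_i^k=0$ in $H^*(M;\Q)$. Consequently $\Psi$ takes the rational Pontryagin classes of $M\times S^2$ to those of $P$.
\end{lemma}

\begin{proof}
Put $f_J=\prod_{j\in J}(1-e^{-x_j})$ and $\Td=\prod_i x_i/(1-e^{-x_i})$. Let $F_J$ be a nonempty face. It defines a toric submanifold $M_J\subset M$ and a subbundle $P_J\subset P$, and both have Todd genus $1$.

For $M_J$ this says that $\int_Mf_J\Td=1$. The Todd genus of $P_J$ is the Todd genus of $M_J$ plus the integral over $P_J$ of its vertical Todd class. That integral therefore vanishes; in other words $\int_P(f_J\Td)(\tilde x)=0$. By \eqref{eq:taylor},
$$
\int_M\mathcal D(f_J\Td)=0.
$$

Now $\mathcal Df_J=\sum_{j\in J}\ga_j(f_{J\smallsetminus j}-f_J)$, and each $F_{J\smallsetminus j}$ is a nonempty face. Hence $\int_M(\mathcal Df_J)\Td=0$. Also $\mathcal D\Td=\Theta\,\Td$, where
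$$
\Theta=\sum_i\ga_i\Bigl(\frac1{x_i}-\frac1{e^{x_i}-1}\Bigr)
=\sum_i\ga_i\Bigl(\frac12-\sum_{k\ge1}\frac{B_{2k}}{(2k)!}\,x_i^{2k-1}\Bigr).
$$
So $\int_M\Theta f_J\Td=0$ for every face. The classes $f_J\Td$ span $H^*(M;\Q)$, because their leading terms $x_J$ do. Hence $\Theta=0$. The Bernoulli numbers $B_{2k}$ are nonzero, which proves the first claim.

By \eqref{eq:taylor} it follows that $\sum\tilde x_i^{2k}=\Psi(\sum x_i^{2k})$ for all $k$. These power sums determine the Pontryagin classes.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:smooth}}

It is clear that (iv) implies (iii) and that (iii) implies (ii). If (ii) holds, then the bundle of some multiple of $H$ is fiber homotopically trivial, and (i) follows from \cite[Theorem 1.14]{M}. If $n\le4$, then (i) implies (iv) by Theorem~\ref{thm:main}, since the smooth action of $T$ does not depend on the choice of toric form.

So assume that $n\ge5$ and that $H$ is mass linear. We replace $H$ by a multiple whenever convenient. In particular we assume that $\ga\in\Z^N$.

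\medskip
\noindent{\bf Step 1:} {\it Condition {\rm(ii)} holds.}

\smallskip
Let $(\La U,d)$ be the real minimal model of $M$. The group $\pi_1(\hAut(M))$ is finitely generated. Its tensor product with $\R$ is the first homology group of the complex of derivations of $\La U$ \cite[\S11]{Su}. A loop corresponds to the class of a derivation $\theta$ exactly if its fibration over $S^2$ has the relative model
$$
\bigl(H^*(S^2)\otimes\La U,\ d+u\theta\bigr).
$$
This model is isomorphic to the product model only if $\theta$ is a boundary.

The formality of compact K\"ahler manifolds is natural for holomorphic maps \cite[\S6]{DGMS}. So the fibration $P\to S^2$ is modeled by the map $H^*(S^2)\to H^*(P)$. The isomorphism $\Psi$ identifies this with the model of the product. Hence $\La_H$ has finite order in $\pi_1(\hAut(M))$.

\medskip
\noindent{\bf Step 2:} {\it Condition {\rm(iii)} holds.}

\smallskip
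By Step 1 we may assume that $\La_H$ contracts in $\hAut(M)$. A contraction gives a fiber homotopy equivalence $f\colon P\to M\times S^2$ that is the identity over a disc.

We claim that $f^*=\Psi$. Both maps are $H^*(S^2)$-linear and induce the identity on the fiber. So for $x\in H^2(M)$ we have $f^*x=\Psi(x+c(x)u)$, where $c$ is linear. Since $x^{n+1}=0$, we get $(n+1)c(x)x^n=0$. Thus $c$ vanishes on the K\"ahler cone, and so $c=0$.

Let $\widetilde{\Diff}(M)$ be the block diffeomorphism group. There is an exact sequence
$$
\mathcal S_\p(M\times D^2)\to\pi_1\bigl(\widetilde{\Diff}(M)\bigr)\to\pi_1\bigl(\hAut(M)\bigr),
$$
whose first term is the smooth structure group \cite{WW}. The map $f$ defines an element of this group that maps to the class of $\La_H$.

Since $M$ is simply connected and $L_{2n+3}(\Z)=0$, the surgery exact sequence embeds $\mathcal S_\p(M\times D^2)$ in the finitely generated group $[M\times D^2/M\times S^1,\,G/O]$. The map $G/O\to BO$ is a rational equivalence. Hence an element has finite order exactly if the corresponding homotopy equivalence preserves rational Pontryagin classes. By Lemma~\ref{le:pont}, $f$ does so.

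A multiple of $\La_H$ is therefore trivial in $\pi_1(\widetilde{\Diff}(M))$. This means that its trace is concordant to the identity relative to the boundary. By Cerf's theorem \cite{Ce}, the trace is isotopic to the identity.

\medskip
\noindent{\bf Step 3:} {\it Condition {\rm(iv)} holds if $n\ge6$.}

\smallskip
Let $C(M)$ be the group of concordances of $M$. Restriction to the top gives an exact sequence
$$
\pi_1\bigl(C(M)\bigr)\to\pi_1(\Diff M)\to\pi_0\bigl(\Diff_\p(M\times[0,1])\bigr),
$$
in which the second map takes a loop to its trace. By Step 2 we may assume that the class $z$ of $\La_H$ comes from $\pi_1(C(M))$.

Let $\iota\colon M\to M$ be complex conjugation. It acts on this sequence by conjugation, and $\iota\La_H\iota^{-1}=\La_{-H}$, so it takes $z$ to $-z$. It therefore suffices to show that $\iota$ acts trivially on $\pi_1(C(M))\otimes\Q$. We use three results, each of which is natural with respect to $\iota$.
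\begin{itemize}
\item The stabilization map $C(M)\to C(M\times[0,1])$ is $k$-connected if $\dim M\ge\max(2k+7,3k+4)$ \cite{Ig}. Since $\dim M\ge12$, the group $\pi_1(C(M))$ is stable.
\item The stable group is $\pi_3\Wh^{\Diff}(M)$, which is a quotient of $\pi_3A(M)$ \cite{WJR}.
\item Since $M$ is simply connected and $\pi_3A(\mathrm{pt})$ is finite, $\pi_3A(M)\otimes\Q$ is the equivariant homology group $H_2^{S^1}(LM,\mathrm{pt};\Q)$ of the free loop space \cite{Bu,Go}. As base point we take a fixed point of $T$, which $\iota$ also fixes.
\end{itemize}

Now let $(\La U,d)$ be the rational minimal model of $M$. By \cite{VB}, $H^*_{S^1}(LM;\Q)$ is the cohomology of the algebra $\La U\otimes\La\overline U\otimes\Q[w]$ with differential $d+w\beta$. Here $w$ has degree $2$, $\overline U$ is a copy of $U$ with degrees lowered by one, and $\beta$ is the derivation with $\beta y=\overline y$ and $\beta\overline y=0$ for $y\in U$. The part of degree $2$ is
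$$
U^2\ \oplus\ \La^2\bigl(\overline{U^2}\bigr)\ \oplus\ \overline{U^3}\ \oplus\ \Q w.
$$
The differential of $y\in U^2$ is $w\overline y$, while the differentials of the other summands do not involve $w$. So every cocycle lies in the last three summands.

The map $\iota$ acts by $-1$ on $U^2=H^2(M;\Q)$. Since $H^3(M)=0$, the differential embeds $U^3$ in $\operatorname{Sym}^2U^2$, so $\iota$ acts by $+1$ on $U^3$. Hence $\iota$ fixes each of the last three summands. This completes the proof. \qed

\end{document}
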